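# Mixed braid group actions from deformations of hypertoric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donovan and Segal proved that mixed braid groups act faithfully on the derived categories of toric deformations of resolved type $A$ surface singularities. We extend their theorem from surfaces to all smooth hypertoric varieties. When the GIT walls form a product of braid arrangements, as they do for the quiver variety of any bridgeless outerplanar graph, we prove that the entire fundamental group of the Fayet–Iliopoulos parameter space acts faithfully. The proof follows the kernel of the action through contraction and deletion of weights, using a form of Knörrer periodicity for deletion.

## 1. Introduction

A linear torus action has finitely many generic GIT quotients, called its *phases*. In the Calabi–Yau case, physics predicts that the derived category of each phase carries an action of $\pi_1(\mathcal F)$, where $\mathcal F$ is the Fayet–Iliopoulos (FI) parameter space. The prediction says nothing about the kernel.

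Donovan and Segal [DS] studied the deformations $X_\Gamma$ of the resolved $A_k$ singularity. They constructed a faithful action of a mixed braid group $B_\Gamma\subset\pi_1(\mathcal F_\Gamma)$, and asked what happens for other torus actions, in particular for other graphs than the affine $A_k$ diagram. Halpern-Leistner and Sam [HLS], building on Špenko–Van den Bergh [SV], later constructed monodromy actions for all quasi-symmetric torus representations.

Faithfulness is less well understood. Seidel–Thomas [ST] and Brav–Thomas [BT] proved it for the finite braid groups of Kleinian singularities. Ishii–Ueda–Uehara [IUU] proved it for the affine braid group in type $A$, and Hirano–Wemyss [HW] for the finite arrangements of $3$-fold flops. These results all concern contractions whose fibres are curves. Here the fibres may have any dimension.

### 1.1. Main result

Let $Y$ be a smooth hypertoric variety, and $X\to M_{\mathbb C}$ its Lawrence toric deformation. Its weights fall into *series classes*. To each partition $\Gamma$ refining these classes we attach a Young subgroup $S_\Gamma$, a mixed braid group $B_\Gamma$, and a toric Calabi–Yau variety $X_\Gamma$ with $Y\subset X_\Gamma\subset X$. We write $\mathcal F_\Gamma$ for the FI parameter space of $X_\Gamma$. Definitions are in Section 2.2.

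**Theorem A.** *Let $X_U$ be the restriction of $X$ to any $S_\Gamma$-invariant linear subspace $U\subset M_{\mathbb C}$, for instance $Y$, $X_\Gamma$ or $X$. There is an action of $\pi_1(\mathcal F_\Gamma)$ on $D^b(X_U)$ with the following properties.*

1. *Its kernel is independent of $\Gamma$ and $U$.*
2. *The mixed braid group $B_\Gamma$ acts faithfully.*
3. *If the GIT walls form a product of braid arrangements, then the whole of $\pi_1(\mathcal F_\Gamma)$ acts faithfully.*

For $\dim Y=2$ and $X_U=X_\Gamma$, part (2) is the statement of [DS, Theorem A]. For $\dim Y=2$, part (3) is essentially the theorem of [IUU], which is our base case. For the finest partition, actions on $X$ and $Y$ were constructed in [HLS]. Our main contribution is faithfulness in higher dimensions.

We take from [DS] the idea of detecting a nontrivial loop on a surface. Their restriction argument is not available in general, since the affinization of $Y$ need have no transversal surface singularities. We find the surface instead by passing repeatedly to singularity categories of hypersurfaces. This idea is Knörrer periodicity [Kn], in the graded form of Isik and Shipman [Is, Sh]. We prove directly the part that we need.

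### 1.2. Outline

Section 2 gives examples and precise statements. Section 3 contains the toric geometry and the wall-crossing equivalences. Section 4 describes the parameter spaces and their fundamental groups. Section 5 constructs the actions and proves Theorem A.

## 2. Examples and results

### 2.1. The rank one examples

Let $\mathbb C^*$ act with weight $1$ on $a_1,\dots,a_n$ and weight $-1$ on $b_1,\dots,b_n$, where $n\ge2$. Then $X$ is the total space of $\mathcal O(-1)^{\oplus n}$ over $\mathbb P^{n-1}$, and $Y=T^*\mathbb P^{n-1}$. The FI parameter space is $\mathbb C^*-\{1\}$ for every $n$, but $Y$ is a surface only for $n=2$.

For $n\ge3$, the singular locus of the hypersurface $\{a_nb_n=0\}\subset X$ is the same example with $n-1$ in place of $n$. Monodromy acts on the singularity category of this hypersurface, and we will see that this determines the monodromy of the smaller example.

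### 2.2. Statement of results

#### 2.2.1. Construction

We work over $\mathbb C$. Let $T$ be a torus with character lattice $M\neq0$. A *weight list* is a finite family $\beta=(\beta_e)_{e\in E}$ in $M$ such that:

- **(W1)** every subfamily which is a basis of $M_{\mathbb R}$ is a basis of $M$;
- **(W2)** the family spans $M_{\mathbb R}$, even after any one member is removed.

Let $V=\operatorname{Spec}\mathbb C[a_e,b_e: e\in E]$, where $a_e$ has weight $\beta_e$ and $b_e$ has weight $-\beta_e$. A *wall* is a primitive $\lambda\in M^\vee$ whose kernel in $M_{\mathbb R}$ is spanned by weights. We call $\theta\in M_{\mathbb R}$ *generic* if no wall vanishes on it, and write $X^\theta=V^\theta/T$ for the corresponding phase. Put
$$z_e=a_eb_e,\qquad \mu=\sum_e z_e\beta_e:X^\theta\to M_{\mathbb C},\qquad X_U^\theta=\mu^{-1}(U).$$
Then $Y^\theta=\mu^{-1}(0)$ is the hypertoric variety [HS]. Condition (W1) is smoothness, and (W2) only discards weights which contribute nothing to $Y$. We often omit $\theta$.

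Let $L=\ker(\mathbb Z^E\to M)$, and let $v_e\in L^\vee$ be the $e$-th coordinate. By (W1), minimal linear relations among the weights have coefficients $\pm1$. By (W2) every weight occurs in one, so $v_e$ is primitive. The walls, viewed in $M^\vee\subset\mathbb Z^E$, are the primitive relations of minimal support among the $v_e$.

The *series classes* are the classes of the relation $v_e=\pm v_f$. After exchanging some $a_e$ with $b_e$, we may assume that $v_e$ is constant on each class. From now on, $\Gamma$ is a partition of $E$ refining the series classes.

The Young subgroup $S_\Gamma$ fixes $L$ pointwise, so it acts compatibly on $M$ and $V$. A transposition $(ef)$ acts on $M$ as a reflection in the wall $x_e-x_f$. The action on $M$ is faithful, since this wall distinguishes $\beta_e$ from $\beta_f$. We define
$$X_\Gamma=\{z_e=z_f\text{ whenever $e,f$ lie in the same part}\}\subset X.$$
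This is $X_U$ for $U$ the fixed subspace of $S_\Gamma$.

Take the product of the braid groups on the series classes. The *mixed braid group* $B_\Gamma$ is the preimage of $S_\Gamma$ in this product.

#### 2.2.2. Parameter spaces

Define
$$\tilde{\mathcal F}=\{x\in M_{\mathbb C}:\lambda(x)\notin\mathbb Z\text{ for all walls }\lambda\},\qquad \mathcal F_\Gamma=[\,\tilde{\mathcal F}\,/\,M\rtimes S_\Gamma\,].$$
Fundamental groups are taken in the orbifold sense. We say that $\beta$ has *type $A$* if its wall hyperplanes form a product of braid arrangements, up to linear isomorphism.

A *cycle* is the list of standard vectors in $\mathbb Z^{k+1}/\mathbb Z(1,\dots,1)$, for some $k\ge1$, up to signs. This is the case treated in [DS]. In Section 3.3 we define the *cycle minors* $C$ of a list $\beta$. Each comes with a map $\tilde{\mathcal F}\to\tilde{\mathcal F}_C$. Theorem A will follow from the next result, which holds for every weight list.

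**Theorem 2.1.** *For every $\Gamma$ and every $S_\Gamma$-invariant $U$, the group $\pi_1(\mathcal F_\Gamma)$ acts on $D^b(X_U)$, compatibly with restriction to smaller $U$. All these actions have the same kernel $N\subset\pi_1(\tilde{\mathcal F})$. For every cycle minor $C$, the image of $N$ in $\pi_1(\tilde{\mathcal F}_C)$ is trivial.*

#### 2.2.3. Graphs

A connected bridgeless graph $G$ with at least two vertices gives a weight list, namely its oriented edges in $M=\mathbb Z^E/H_1(G,\mathbb Z)$. Multiple edges are allowed. Then $X$ parametrizes representations of the doubled quiver with dimension one at each vertex. The walls correspond to divisions of the vertices into two connected sets.

If $G$ is outerplanar, each block other than a loop is a polygon with non-crossing chords. Two disjoint connected sets cannot interlace around the polygon, so the block has the same walls as the polygon. Hence $G$ has type $A$, and Theorem A(3) applies.

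For example, join two vertices by paths of lengths $p,q,r$. Then $B_p\times B_q\times B_r$ acts faithfully on the derived category of the $4$-fold $Y$. If $r=1$, the full FI group acts faithfully, and it contains the pure affine braid group on $p+q$ strands.

### 2.3. Future directions

We do not determine $N$ outside type $A$. In particular, we do not decide whether $N$ is trivial for every bridgeless graph. The smallest graphs not covered by Theorem A(3) are $K_4$ and $K_{2,3}$.

## 3. Toric calculations

### 3.1. Phases

The *weights of a point* of $V$ are the weights of its non-zero coordinates. A point is $\theta$-semistable exactly when $\theta$ lies in the cone on its weights. For generic $\theta$ these weights span $M_{\mathbb R}$, so $T$ acts freely on $V^\theta$ by (W1). Hence $X^\theta$, the moment map $\mu$, and all the $X^\theta_U$ are smooth.

The map $X^\theta\to V/\!/T$ is projective and birational. Its fibre over the origin, the *central fibre*, is connected and lies in $Y$. Every orbit of the scaling action of $\mathbb C^*$ has a limit in this fibre.

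Let $V^\circ$ be the set of points whose weights positively span $M_{\mathbb R}$. Then $X^\circ=V^\circ/T$ is open in every phase. By (W2), $V^\circ$ contains all points with at most one zero coordinate, so its complement has codimension at least two.

We normalize the line bundles $\mathcal O(\chi)$ so that a function of weight $\chi'-\chi$ gives a map $\mathcal O(\chi)\to\mathcal O(\chi')$.

**Lemma 3.1.** *If $\mathcal O(m)$ is trivial on $X_U^\theta$, then $m=0$.*

*Proof.* We may take $\theta$ integral. For every $n\in\mathbb Z$, the bundle $\mathcal O(\theta+nm)$ is ample on the central fibre. It is then relatively ample near that fibre, and hence everywhere by scaling. So a power of it is globally generated. Sections extend to $V$, and therefore every point of $V^\theta$ is $(\theta+nm)$-semistable.

Some point of $V^\theta$ has weights forming a basis. The cone on this basis contains $\theta+nm$ for all $n$, which forces $m=0$. ∎

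### 3.2. Subvarieties associated to partitions

For a part $t$ of $\Gamma$, let $n_t$ be its size and $v_t$ the common value of $v_e$ on it. We write $\epsilon$ for standard basis vectors.

**Lemma 3.2.** *The variety $X_\Gamma$ is toric and Calabi–Yau. Its ray generators are the vectors $(jv_t,\epsilon_t)\in L^\vee\oplus\mathbb Z^\Gamma$, for $t\in\Gamma$ and $0\le j\le n_t$.*

*Proof.* The characters of the torus of $X$ are the monomials $a^cz^q$ with $(c,q)\in L\oplus\mathbb Z^E$. The divisors $b_e=0$ and $a_e=0$ give the rays $(0,\epsilon_e)$ and $(v_e,\epsilon_e)$. So the fan has support
$$\Big\{(x,h): h\ge0,\ x\in\sum_e h_e[0,v_e]\Big\}.$$

The variety $X_\Gamma$ is smooth. It is connected, since it contains the central fibre and flows into it. It is therefore the closure of the subtorus given by the equations $z_e=z_f$, and its fan is the slice given by $h_e=h_f$. The support of this slice is the cone on a polytope $\Pi$ whose lattice points are the listed vectors.

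The canonical bundle is trivial by adjunction. So the ray generators lie in an affine hyperplane, which must be the affine span of $\Pi$. By smoothness, every lattice point of $\Pi$ occurs. ∎

### 3.3. Minors

To *contract* a non-zero weight $\beta_e$, we project the other weights to $M/\mathbb Z\beta_e$. The result is a weight list provided this lattice is non-zero. Its walls are the walls of $\beta$ vanishing on $\beta_e$.

To *delete* $\beta_e$, we omit it and keep $M$. We only do this when (W2) is preserved. The walls of the result are among those of $\beta$.

In both cases we get a map from $\tilde{\mathcal F}$ to the corresponding space for the new list. A *cycle minor* is a cycle obtained by a sequence of these operations. By (W1), a spanning sublist which is minimally dependent is a cycle, and the remaining weights can then be deleted one at a time.

**Lemma 3.3.**

1. *Every series class with at least two elements is the index set of a cycle minor.*
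2. *If $\beta$ has type $A$, there are cycle minors $C_1,\dots,C_r$ for which $\tilde{\mathcal F}\to\prod_i\tilde{\mathcal F}_{C_i}$ is an isomorphism.*

*Proof.* (1) Let $K$ be the class. Contract a maximal independent subset of $E-K$. The other weights in $E-K$ become zero, and we delete them. The resulting lattice is $\mathbb Z^K$ modulo the projection of $L$. This projection is $\mathbb Z(1,\dots,1)$, because the $v_e$ for $e\in K$ are equal and primitive.

(2) Call an intersection of wall hyperplanes a *flat*. Any subspace spanned by weights is a flat, as one sees by extending to a basis of weights. A one-dimensional flat of a product arrangement lies in one factor. So the list splits into factors, and by (W1) the lattice splits too. We can project to one factor by contracting bases of the others. It now suffices to find, in each factor, a spanning cycle with the same walls as that factor.

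Write the factor as $\mathbb R^{k+1}/\mathbb R(1,\dots,1)$, with hyperplanes $x_i=x_j$. If $k=1$, then (W2) supplies two non-zero weights, and these form the cycle.

Suppose $k\ge2$. Each non-zero weight is proportional to $\epsilon_I=\sum_{i\in I}\epsilon_i$ for a unique non-empty $I\subset\{1,\dots,k\}$. Let $\mathcal I$ be the family of sets that occur. Any two members $I,J$ are nested or disjoint. Otherwise the smallest flat containing $\epsilon_I$ and $\epsilon_J$ would have dimension three.

The members of $\mathcal I$ cover $\{1,\dots,k\}$, since the weights span. Suppose that $\{1,\dots,k\}\notin\mathcal I$, and pick $i$ and $j$ in different maximal members. Every weight in the hyperplane $x_i=x_j$ then satisfies $x_i=x_j=x_0$. This is impossible, because that hyperplane is spanned by weights.

So some weight is proportional to $\epsilon_0$. By symmetry the same holds for each $\epsilon_i$, and these $k+1$ weights form the required cycle. ∎

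### 3.4. Derived equivalences from wall-crossing

Let $\Sigma=\sum_e[0,1]\beta_e$. Call $\delta\in M_{\mathbb R}$ *regular* if $\lambda(\delta)\notin\mathbb Z$ for every wall $\lambda$. This says that the boundary of $\delta+\Sigma$ contains no lattice point. Put
$$\mathcal T_\delta=\bigoplus_{\chi\in M\cap(\delta+\Sigma)}\mathcal O(\chi),\qquad \Lambda_\delta=\operatorname{End}_{[V/T]}(\mathcal T_\delta).$$
The summands of $\mathcal T_\delta$ generate the *window* $\mathcal W_\delta\subset D^b([V/T])$.

**Theorem 3.4** ([HLS, Theorem 1.2]). *For $\delta$ regular and $\theta$ generic, restriction $\mathcal W_\delta\to D^b(X^\theta)$ is an equivalence. In particular, $\mathcal T_\delta$ is a tilting bundle on $X^\theta$ with endomorphism algebra $\Lambda_\delta$.*

Our $\Sigma$ is the polytope of [HLS] translated by $\frac12\sum\beta_e$. Changing the sign of a weight only translates $\Sigma$ by a lattice vector, so it does not affect questions of faithfulness.

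We need these equivalences after base change. Let $Q$ be a quotient ring of $P=\mathbb C[z_e:e\in E]$, and denote base change by a subscript $Q$. Each $X_U$ is of the form $X_Q$.

Every weight space of $\mathbb C[V]$ is a free $P$-module, so $X^\theta$ and $\Lambda_\delta$ are flat over $P$. Hence on $X^\theta_Q$ we have $\operatorname{REnd}(\mathcal T_\delta)=\Lambda_{\delta,Q}$. The bundle still generates, by adjunction. Tilting theory [HV, Theorem 7.6] gives equivalences
$$\psi_{\delta,Q}: D^b(X_Q^\theta)\xrightarrow{\ \sim\ }D^b(\Lambda_{\delta,Q})\xrightarrow{\ \sim\ }D^b(X_Q^{\theta'}).$$
Explicitly, $\psi_{\delta,Q}$ lifts $F$ to the object $\operatorname{RHom}(\mathcal T_\delta,F)\otimes^{L}_{\Lambda_{\delta,Q}}\mathcal T_\delta$ on $[V_Q/T]$, and restricts it to the other phase. We omit $Q$ when $Q=P$.

Let $\mathcal W_{\delta,Q}\subset D^b([V_Q/T])$ consist of the objects having a bounded above resolution by finite sums of summands of $\mathcal T_\delta$. This is a triangulated subcategory. The explicit description gives the following properties.

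- **(P1)** For $F\in\mathcal W_{\delta,Q}$, the functor $\psi_{\delta,Q}$ sends $F|_{X_Q^\theta}$ to $F|_{X_Q^{\theta'}}$.
- **(P2)** The functors $\psi$ commute with derived restriction to $X_Q$ from any $X_U$ containing it.
- **(P3)** There is a natural isomorphism $\psi_{\delta,Q}(F)|_{X^\circ_Q}\cong F|_{X^\circ_Q}$.
- **(P4)** Under the tilting equivalences, any composite of the functors $\psi_{\delta,Q}$ is a derived tensor product with a complex of bimodules.

For (P4), the passage from $D^b(\Lambda_{\delta,Q})$ to $D^b(\Lambda_{\delta',Q})$ through $X^\theta_Q$ is given by a Čech complex of $\mathcal T_{\delta'}^\vee\otimes\mathcal T_\delta$.

Using graded modules, all of this also holds equivariantly for any torus $H$ which rescales the coordinates of $V$ and preserves $V_Q$. In that setting, windows allow all twists by characters of $H$.

## 4. Fayet–Iliopoulos parameter spaces

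### 4.1. Results for our examples

The next proposition justifies our terminology. It is not used in the proofs that follow.

**Proposition 4.1.** *The recipe of [DS, Section 4.1], applied to $X_\Gamma$, produces $\mathcal F_\Gamma$.*

*Proof.* By Lemma 3.2, the Laurent polynomials in the recipe are $\sum_ty_tf_t(x^{v_t})$, where $f_t$ has degree $n_t$ and non-zero constant term. We must discard those whose restriction to some face of $\Pi$ has a critical point in the torus.

A face on which some $f_t$ becomes a single monomial contributes nothing, as one sees by differentiating in $y_t$. The other faces retain the whole of $f_t$ for $t$ in a subset of $\Gamma$, and every non-empty subset occurs. Label the roots of $f_t$ as $\zeta_e\in\mathbb C^*$, for $e\in t$. The condition is then that the hypersurfaces $x^{v_e}=\zeta_e$ have independent normals wherever they meet.

The minimal relations among the $v_e$ are the walls, so this says that $\prod_e\zeta_e^{\lambda(\beta_e)}\ne1$ for every wall $\lambda$. Rescaling the $y_t$ leaves only the roots, up to $S_\Gamma$. Rescaling $x$ leaves their class in $(\mathbb C^*)^E/(L\otimes\mathbb C^*)=M_{\mathbb C}/M$. ∎

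### 4.2. Fundamental groups

Let $x_*$ be a general point of the subspace on which $x_e-x_f$ vanishes for all $e,f$ in a common series class. By minimality of supports, any other wall involves at most one element of each class. It is therefore not in the span of the $x_e-x_f$, and takes a non-integral value at $x_*$.

So a small invariant ball around $x_*$ meets $\tilde{\mathcal F}$ in a space homotopy equivalent to a product of ordered configuration spaces of $\mathbb C$, one for each series class. Dividing by $S_\Gamma$ gives a homomorphism, defined up to conjugacy,
$$\iota:B_\Gamma\to\pi_1(\mathcal F_\Gamma).$$

**Lemma 4.2.** *Suppose that $\iota(b)$ lies in $\pi_1(\tilde{\mathcal F})$, and has trivial image in $\pi_1(\tilde{\mathcal F}_C)$ for every cycle minor $C$. Then $b=1$.*

*Proof.* The first condition says that $b$ is a tuple of pure braids $b_K$, indexed by the series classes. For $|K|\ge2$, let $C$ be the minor of Lemma 3.3(1). The space $\tilde{\mathcal F}_C$ lies in the complement of the linear braid arrangement in $\mathbb C^K/\mathbb C(1,\dots,1)$. The image of $\iota(b)$ in the fundamental group of that complement is $b_K$. Hence $b_K=1$. ∎

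## 5. Mixed braid group actions

### 5.1. The generators

We use base points $\delta+i\theta\in\tilde{\mathcal F}$ with $\delta$ regular and $\theta$ generic. An *elementary path* is a segment between two such points on which $\delta$ or $\theta$ is constant. If $\theta$ is constant, we assign to the path the identity of $D^b(X^\theta_Q)$. If $\delta$ is constant, we assign $\psi_{\delta,Q}$. A concatenation $p$ of elementary paths then gives an equivalence $\Psi_{p,Q}$.

**Theorem 5.1** ([HLS, Section 6, in particular Proposition 6.6]). *Every path between base points is homotopic to such a concatenation $p$. For $Q=P$, the isomorphism class of $\Psi_p$ depends only on the homotopy class of $p$.*

We define $N=N(\beta)\subset\pi_1(\tilde{\mathcal F})$ to be the kernel of the resulting action on $D^b(X)$.

**Lemma 5.2.** *Let $p$ be a closed concatenation based at $\delta+i\theta$. If $\Psi_p(\mathcal T_\delta)$ is a vector bundle, then $\Psi_{p,Q}\cong\mathrm{id}$ for every $Q$. The same holds on the $H$-equivariant derived categories. In particular, $p\in N$.*

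*Proof.* By (P3) there is an isomorphism $\Psi_p(\mathcal T_\delta)\cong\mathcal T_\delta$ over $X^\circ$. It is equivariant and commutes with $\Lambda_\delta$. Both sides are vector bundles, and the complement of $X^\circ$ has codimension at least two. So it extends to an isomorphism on $X$ with the same properties.

By (P2), it restricts to an isomorphism $\Psi_{p,Q}(\mathcal T_\delta)\cong\mathcal T_\delta$. This commutes with $\Lambda_{\delta,Q}$, which is a quotient of $\Lambda_\delta$. So the complex of bimodules in (P4) has cohomology only in degree zero, where it is $\Lambda_{\delta,Q}$ as a graded bimodule. ∎

### 5.2. The poset of actions

By Theorem 5.1 and Lemma 5.2, each $\Psi_{p,Q}$ depends only on the homotopy class of $p$. We write $\Psi_{p,U}$ when $X_Q=X_U$.

Let $U$ be $S_\Gamma$-invariant. An element $g=(m,\sigma)\in M\rtimes S_\Gamma$ gives an equivalence
$$g_*=\sigma_*(-)\otimes\mathcal O(m):D^b(X^\theta_U)\to D^b(X_U^{\sigma\theta})$$
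sending $\mathcal O(\chi)$ to $\mathcal O(g\chi)$. Since $\sigma\Sigma=\Sigma$, it takes the window for $\delta$ to the window for $g\delta$. Hence $g_*\Psi_{p,U}\cong\Psi_{gp,U}\,g_*$.

An element of $\pi_1(\mathcal F_\Gamma)$ is a pair $(g,p)$, where $p$ is a homotopy class of paths from the base point $x_0$ to $gx_0$. Composing loops from right to left, we obtain an action
$$\rho_U(g,p)=g_*^{-1}\circ\Psi_{p,U}$$
on $D^b(X_U)$. By (P2), restriction intertwines these actions.

**Proposition 5.3.** *The kernel of $\rho_U$ is $N$.*

*Proof.* The kernel contains $N$ by Lemma 5.2. Conversely, suppose $\rho_U(g,p)\cong\mathrm{id}$. For $\chi\in M$, consider the object $F=g_*^{-1}\Psi_p\mathcal O(\chi)$ on $X$. It is equivariant for scaling, and its derived restriction to $X_U$ is $\mathcal O(\chi)$.

By Nakayama's lemma, the open set where $F$ is a line bundle contains $X_U$, and so contains the central fibre. This set is invariant under scaling, so it is all of $X$. By (P3), $F$ agrees with $\mathcal O(g^{-1}\chi)$ on $X^\circ$, and hence everywhere.

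Lemma 3.1 now gives $g^{-1}\chi=\chi$. This holds for all $\chi$, so $g=1$. Thus $p$ is a loop and each $\Psi_p\mathcal O(\chi)$ is a line bundle. Lemma 5.2 gives $p\in N$. ∎

### 5.3. Contraction and deletion

The maps of Section 3.3 take base points to base points and elementary paths to elementary paths. We use primes for objects attached to the smaller list $\beta'$, and keep the letter $p$ for the image of a path.

**Proposition 5.4.** *If $\beta'$ is obtained by contracting $\beta_e$, then $N(\beta)$ maps into $N(\beta')$.*

*Proof.* The torus $T$ acts transitively on the curve $a_eb_e=1$, with stabilizer $T'=\ker\beta_e$. So the substack $\{z_e=1\}\subset[V/T]$ is $[V'/T']$. Its points have both weights $\pm\beta_e$, so $\theta$-semistability becomes semistability for the image of $\theta$. This gives embeddings $j:X'\to X$ of corresponding phases.

The projection of $\Sigma$ is $\Sigma'$, so restriction takes windows into windows. Hence $j^*\Psi_p\cong\Psi'_pj^*$. If $p\in N(\beta)$, then $\Psi'_p$ fixes every line bundle $j^*\mathcal O(\chi)$. These include all summands of the tilting bundles on $X'$, so Lemma 5.2 applies. ∎

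**Proposition 5.5.** *If $\beta'$ is obtained by deleting $\beta_e$, then $N(\beta)$ maps into $N(\beta')$.*

*Proof.* Take $Q=P/(z_e)$, so that $V_Q=V'\times\{a_eb_e=0\}$. Write $Z^\theta=X^\theta_Q$. Its singular locus is $\{a_e=b_e=0\}$, which is the phase $X'^\theta$. Let $H=(\mathbb C^*)^2$ give $a_e$ and $b_e$ the bidegrees $(1,0)$ and $(0,1)$, and act trivially on $V'$.

Let $\mathcal S^\theta$ be the Verdier quotient of $D^b_H(Z^\theta)$ by the objects whose underlying complex is perfect. Tilting equivalences preserve perfect complexes, so each $\psi_{\delta,Q}$ descends to a functor $\mathcal S^\theta\to\mathcal S^{\theta'}$.

With $q:V_Q\to V'$ the projection, define
$$\kappa:D^b([V'/T])\to D^b_H([V_Q/T]),\qquad \kappa(F)=q^*F\otimes^L\mathcal O/(b_e).$$
On $V_Q$ there is a periodic resolution
$$\cdots\xrightarrow{a_e}\mathcal O(\beta_e)\xrightarrow{b_e}\mathcal O\xrightarrow{a_e}\mathcal O(\beta_e)\xrightarrow{b_e}\mathcal O\longrightarrow\mathcal O/(b_e).\tag{$*$}$$
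Its terms in degrees $-2n$ and $-2n-1$ are generated in bidegrees $(n,n)$ and $(n,n+1)$ respectively.

*Step 1: $\kappa$ descends to the phases.* The category $D^b(X'^\theta)$ is the quotient of $D^b([V'/T])$ by the objects supported on the unstable locus. If $F$ is such an object, then $\kappa(F)|_{Z^\theta}$ vanishes near the singular locus, so it is perfect. We therefore get a functor
$$\bar\kappa:D^b(X'^\theta)\to\mathcal S^\theta.$$

*Step 2: $\bar\kappa$ respects wall-crossing.* We have $\Sigma=\Sigma'+[0,1]\beta_e$. So if $\chi\in\delta+\Sigma'$, both $\chi$ and $\chi+\beta_e$ lie in $\delta+\Sigma$. By $(*)$, it follows that $\kappa(\mathcal W'_\delta)\subset\mathcal W_{\delta,Q}$. Given $A\in D^b(X'^\theta)$, lift it to $F\in\mathcal W'_\delta$. Then (P1) gives
$$\psi_{\delta,Q}\,\bar\kappa(A)\cong\kappa(F)|_{Z^{\theta'}}\cong\bar\kappa(\psi'_\delta A).$$
Hence $\Psi_{p,Q}\,\bar\kappa(A)\cong\bar\kappa(\Psi'_pA)$ for every concatenation $p$.

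*Step 3: $\bar\kappa$ distinguishes isomorphism classes.* Let $j:X'^\theta\to Z^\theta$ be the inclusion. Since $H$ acts trivially on $X'^\theta$, we can define exact functors
$$\tau_n:D^b_H(Z^\theta)\to D^-(X'^\theta),\qquad \tau_n(F)=(Lj^*F)_{(n,n)}[-2n].$$
The differentials in $(*)$ vanish on $X'^\theta$. So $\tau_n(\kappa(F)|_{Z^\theta})\cong F|_{X'^\theta}$ for all $n\ge0$.

On the other hand, the restriction of a perfect complex involves only finitely many bidegrees, so $\tau_n$ kills it for large $n$. An isomorphism $\bar\kappa(A_1)\cong\bar\kappa(A_2)$ is represented by a roof of two maps with perfect cones. Applying $\tau_n$ for large $n$ gives $A_1\cong A_2$.

Now let $p\in N(\beta)$. By Lemma 5.2, $\Psi_{p,Q}$ is isomorphic to the identity of $D^b_H(Z^\theta)$. Steps 2 and 3 give $\Psi'_pA\cong A$ for every $A$. Taking $A=\mathcal T'_\delta$ and applying Lemma 5.2 to $\beta'$, we find that $p\in N(\beta')$. ∎

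### 5.4. Cycles

Let $\Lambda$ be the preprojective algebra of type $\tilde A_k$, with vertex simples $S_0,\dots,S_k$. Let $\tilde B$ be the affine braid group, with standard generators $t_0,\dots,t_k$. It is free when $k=1$. We state the theorem of Ishii–Ueda–Uehara through the McKay equivalence.

**Theorem 5.6** ([IUU]). *The homomorphism $\tilde B\to\operatorname{Aut}D^b(\Lambda)$ sending $t_j$ to the spherical twist $T_{S_j}$ is injective.*

**Proposition 5.7.** *If $\beta$ is a cycle, then $N(\beta)$ is trivial.*

*Proof.* We identify the action on the surface $Y$ with that of Theorem 5.6, as is done for the finite generators in [DS]. Take $\beta_j=\epsilon_j$, read indices modulo $k+1$, and let $\Gamma$ have one part.

Choose $\delta$ in the alcove $x_0>x_1>\dots>x_k>x_0-1$. The lattice points of $\delta+\Sigma$ are obtained by rounding up the coordinates of $\delta+(s,\dots,s)$, for $s\in\mathbb R$. They are the vertices $\omega_j=\epsilon_0+\dots+\epsilon_{j-1}$ of the alcove. Put $L_j=\mathcal O(\omega_j)$.

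On $Y$, the maps $a_j:L_j\to L_{j+1}$ and $b_j:L_{j+1}\to L_j$ give the usual identification $\operatorname{End}(\mathcal T_\delta)=\Lambda$. The simple $S_j$ corresponds to the complex
$$L_j\xrightarrow{(b_{j-1},\,-a_j)}L_{j-1}\oplus L_{j+1}\xrightarrow{(a_{j-1},\,b_j)}L_j .$$
We have $\operatorname{RHom}(S_j,L_i)=0$ for $i\ne j$, and $\operatorname{RHom}(S_j,L_j)=\mathbb C[-2]$. So $T_{S_j}$ fixes $L_i$ for $i\neq j$, and sends $L_j$ to
$$L_{j-1}\oplus L_{j+1}\xrightarrow{(a_{j-1},\,b_j)}L_j,\tag{$**$}$$
placed in degrees $0$ and $1$.

The affine Weyl group $W\subset M\rtimes S_{k+1}$ acts freely on $\tilde{\mathcal F}$, and $\pi_1(\tilde{\mathcal F}/W)=\tilde B$ by [Du]. Let $s_j$ be the reflection in the facet opposite $\omega_j$. The generator $t_j$ is the path from $\delta$ to $s_j\delta$ which passes that facet with imaginary part $\theta$, where $\theta_{j-1}>\theta_j$. We compute on the phase $Y^\theta$, identified with $D^b(\Lambda)$ through $\mathcal T_\delta$.

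By definition, $\rho_0(t_j)^{-1}$ sends $L_i$ to $\mathcal O(s_j\omega_i)$. This is $L_i$ for $i\ne j$, and $\mathcal O(\omega_{j-1}+\epsilon_j)$ for $i=j$. The locus $a_{j-1}=b_j=0$ is $\theta$-unstable, so its Koszul complex identifies the latter bundle with $(**)$. Therefore $\Phi=T_{S_j}^{-1}\rho_0(t_j)^{-1}$ fixes every $L_i$.

Let $Y^\circ=Y\cap X^\circ$, the complement of the exceptional curves. Permutations act trivially on $Y^\circ$, since they fix the functions $\prod a_i$, $\prod b_i$ and $z_0=\dots=z_k$. So $s_{j*}$ acts on $Y^\circ$ by tensoring with a line bundle. This bundle is trivial, because $s_{j*}$ fixes some $L_i$. Also $S_j$ vanishes on $Y^\circ$. Together with (P3), these facts give a natural isomorphism $\Phi(F)|_{Y^\circ}\cong F|_{Y^\circ}$.

The only units on $Y^\circ$ are constants, so for $F=L_i$ this isomorphism extends over $Y$. The extensions commute with $\Lambda$. Since $\Phi$ is given by a complex of bimodules, we conclude as in Lemma 5.2 that $\Phi\cong\mathrm{id}$.

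Thus $\rho_0(t_j)\cong T_{S_j}^{-1}$ for all $j$. Inverting the generators is an automorphism of $\tilde B$, so $\rho_0$ is injective on $\tilde B$ by Theorem 5.6. This group contains $\pi_1(\tilde{\mathcal F})$, so $N$ is trivial by Proposition 5.3. ∎

### 5.5. Faithfulness

*Proof of Theorem 2.1.* Section 5.2 constructs the actions, and shows that each has kernel $N$. For a cycle minor $C$, Propositions 5.4 and 5.5 show that $N$ maps into $N(C)$. This group is trivial by Proposition 5.7. ∎

*Proof of Theorem A.* The existence of the action and part (1) are contained in Theorem 2.1. If $b\in B_\Gamma$ acts trivially, then $\iota(b)\in N$, so $b=1$ by Theorem 2.1 and Lemma 4.2. This proves (2).

In type $A$, Lemma 3.3(2) identifies $\pi_1(\tilde{\mathcal F})$ with $\prod_i\pi_1(\tilde{\mathcal F}_{C_i})$. By Theorem 2.1, $N$ has trivial image in each factor. So $N$ is trivial, which proves (3). ∎
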